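\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\XR}{X^{\mathrm{RSD}}}
\newcommand{\NP}{\mathcal{NP}}

\title{The limits of a pessimist's approach to\\ Random Serial Dictatorship}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
School seats and houses are often allocated by Random Serial Dictatorship (RSD). A risk-averse decision maker may want to keep the assignment probabilities of RSD, but to realize them by the lottery over Pareto-efficient matchings whose smallest matching is as large as possible. Demeulemeester, Goossens, Hermans and Leus showed that the optimal value of this problem lies between the worst-case and the expected number of agents assigned by RSD, which differ by less than a factor two, and they left its complexity open. We prove that it is $\NP$-hard to decide at which of the two ends of this interval the optimum lies, even when the ends differ by a factor $2-\varepsilon$ and the exact RSD probabilities are part of the input. This holds for unit capacities and preference lists of length at most four. Moreover, we determine the approximability of the problem: the factor $\frac12$, which RSD achieves by itself, is best possible already for lists of length at most three.
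\end{abstract}

\section{Introduction}

We consider agents who rank a set of indivisible objects, such as school seats or houses, and who can each receive at most one of them. A standard way to allocate the objects is \emph{Random Serial Dictatorship} (RSD), in which the agents choose one by one in a uniformly random order \citep{AS98}. The expected utilities of the agents, and hence their incentives, depend only on the resulting matrix $\XR$ of assignment probabilities. A decision maker can therefore replace the RSD lottery by any other lottery over matchings with the same matrix.

\citet{DGHL23} proposed to use this freedom to avoid draws in which few agents are assigned. Their problem MD-SD$(X)$ asks for a decomposition of a matrix $X$ into ex-post efficient matchings that maximizes the size $z(X)$ of the smallest one. They solved it in polynomial time for a class of matrices that includes those of the Probabilistic Serial mechanism, but not those of RSD. For RSD, they proved that
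\begin{equation}\label{eq:interval}
p^- \le z(\XR) \le \lfloor \mu(\XR)\rfloor < 2p^-,
\end{equation}
where $p^-$ and $\mu(\XR)$ are the worst-case and the expected number of agents that RSD assigns. They also gave one family of instances in which nothing can be gained over RSD, and another in which the gain tends to a factor two. The complexity of MD-SD$(\XR)$ was left open, and to the best of our knowledge it has remained so.

The closest hardness result is due to \citet{AMXY15}: it is $\NP$-complete to decide whether an arbitrary matrix has an ex-post efficient decomposition at all. This makes MD-SD$(X)$ hard in general, but it says nothing about $\XR$, which always has such a decomposition. Hardness is also known for lotteries with prescribed probabilities under other requirements, namely community cohesion \citep{AS14}, stability \citep{ABCP26} and bounded envy probabilities \citep{LHL26}, and for ex-ante improvements of stable lotteries \citep{ABCD26}.

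A second line of work concerns the matrix $\XR$ itself. Computing it is $\#\mathcal P$-complete \citep{ABB13,SS15}, and even deciding whether an entry is positive is $\NP$-complete \citep{SS15}, although some parameterized cases are tractable \citep{AM14}. These results do not settle MD-SD$(\XR)$, because the matrix is part of its input. They are rather an obstacle: a reduction has to write down $\XR$ exactly, so no entry may reveal the answer to the hard problem that is being encoded.

We make two contributions. First, we show that it is $\NP$-hard to distinguish $z(\XR)=p^-$ from $z(\XR)=\lfloor\mu(\XR)\rfloor\ge(2-\varepsilon)p^-$ (Theorem~\ref{thm:main}). By~\eqref{eq:interval}, no wider gap exists. This answers the open question, and it strengthens the hardness result and both tightness results of \citet[Theorems~3--5]{DGHL23}: the two extreme behaviours not only occur, but cannot be told apart efficiently. Second, we deduce that $\frac12$ is the exact approximation threshold, both for computing the optimal value and for drawing a matching (Theorem~\ref{thm:approx}). Our reduction borrows two ideas. Following \citet{SS15}, a low-ranked assignment certifies that better objects were taken, and following \citet{AMXY15}, trading cycles restrict the matchings in a decomposition.

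Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:maximin} defines the problem. Section~\ref{sec:complexity} determines its complexity, Section~\ref{sec:approx} studies approximation, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

An instance $I$ consists of a set $N$ of $n$ agents, a set $O$ of objects with capacities, and for each agent a strictly ordered \emph{list} of the objects that she prefers to being unassigned. A \emph{probabilistic assignment} is a non-negative matrix $X=[x_{iu}]$, indexed by $N\times O$, whose row sums are at most one and whose column sums respect the capacities. We write $\mu(X)$ for the sum of its entries. A \emph{matching} $M$ is an integral probabilistic assignment, and $\mu(M)$ is its \emph{size}. If $M$ assigns $i$ to $u$, we say that $i$ \emph{holds} $u$.

\subsection{Decompositions and implementations}

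A \emph{decomposition} of $X$ is a probability distribution over matchings with mean $X$. An \emph{implementation} of $X$ is a randomized algorithm whose output follows such a distribution. It may draw uniform integers from ranges written in binary, and it \emph{runs in polynomial time} if each of its runs does. We will use the following rounding result, which does not involve preferences.

\begin{proposition}[\citealp{BCKM13}; {\citealp[Theorem~1]{DGHL23}}]\label{prop:round}
Every probabilistic assignment $X$ has a decomposition into matchings of size $\lfloor\mu(X)\rfloor$ or $\lceil\mu(X)\rceil$.
\end{proposition}

\subsection{Efficiency and serial dictatorship}

A matching is \emph{(ex-post) efficient} if no other matching makes some agent better off and none worse off. Let $p^-(I)$ and $p^+(I)$ be the smallest and the largest size of an efficient matching. Given an order of the agents, \emph{Serial Dictatorship} (SD) lets each agent in turn take the best object on her list that is still available, if there is one. The \emph{RSD algorithm} runs SD on a uniformly random order, and $\XR$ is the mean of its output.

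A matching is \emph{non-wasteful} if it uses only listed objects and no agent prefers an object with spare capacity to her own outcome. For unit capacities, its \emph{envy graph} has an arc $u\to u'$ whenever the holder of $u$ prefers $u'$ to $u$.

\begin{proposition}[\citealp{AS98,ACMM04}]\label{prop:eff}
The efficient matchings are exactly the outcomes of SD, and $p^+(I)\le 2p^-(I)$. For unit capacities, a matching is efficient if and only if it is non-wasteful and its envy graph is acyclic.
\end{proposition}

\section{Maximin decomposition of the RSD assignment}\label{sec:maximin}

We study the problem of \citet{DGHL23} in the form that is most favourable to an algorithm, in which the probabilities need not be computed.

\begin{definition}
MD-SD$(\XR)$. Given an instance $I$ and its matrix $\XR$, written as exact fractions, find a decomposition of $\XR$ into efficient matchings in which the smallest size is maximal. The optimal value is denoted by $z(\XR)$.
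\end{definition}

The bounds~\eqref{eq:interval} hold whenever some list is non-empty \citep[Proposition~4 and its proof]{DGHL23}. The next example shows how a single small entry of $\XR$ can force the lower bound to be attained.

\begin{example}\label{ex:alarm}
Objects $o$ and $s$ have capacity one, and objects $u$ and $u'$ have capacity~$\ell$. Agent $a$ has the list $s>o$, agent $g$ has the list $u>s$, another $\ell$ agents have the list $u>u'$, and a large number of agents have the list $o>u$. As this last number grows, $\mu(\XR)$ tends to $2\ell+2$.

Suppose that $a$ holds $o$ in an efficient matching. Then $g$ holds $s$, and $u$ is full. No holder of $u$ has the list $o>u$, because she could trade with $a$ and $g$. Hence $u'$ is empty, and the size is $\ell+2$. RSD assigns $a$ to $o$ with positive probability, so $z(\XR)=\ell+2$.
\end{example}

\section{Complexity of MD-SD$(\XR)$}\label{sec:complexity}

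Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, there is a polynomial-time algorithm that, given a formula $\varphi$ in conjunctive normal form, outputs an instance $I$, its exact matrix $\XR$ and the number $p^-(I)$, such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item all capacities are one, and all lists have length at most four;
\item $\lfloor\mu(\XR)\rfloor\ge(2-\varepsilon)\,p^-(I)$;
\item $z(\XR)=\lfloor\mu(\XR)\rfloor$ if $\varphi$ is satisfiable, and $z(\XR)=p^-(I)$ otherwise.
\end{enumerate}
\end{theorem}

\begin{corollary}
MD-SD$(\XR)$ is $\NP$-hard. It is $\NP$-hard to decide whether the upper bound $\lfloor\mu(\XR)\rfloor$ is attained, and also to decide whether any efficient decomposition improves on the worst case of the RSD algorithm.
\end{corollary}

The idea is to extend Example~\ref{ex:alarm} by a second way of assigning $a$ to $o$. This second way does not make the matching small, but it leaves a special object $w$ unassigned unless the matching encodes a satisfying assignment of $\varphi$. We arrange that, under RSD, it is less likely for $w$ to be unassigned than for $a$ to hold $o$. Since a decomposition must reproduce both probabilities, it can avoid the small matchings only if $\varphi$ is satisfiable. To keep $\XR$ computable, one part of the instance checks the clauses, another part checks that the truth values are consistent, and no entry of $\XR$ depends on both checks.

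\subsection{The construction}

Let $\varphi$ have $\nu\ge2$ variables and $m$ non-empty clauses, and let $T$ be its set of literal occurrences. By adding tautological clauses, we may assume that each of the $2\nu$ literals occurs at least twice. Fix an integer $D\ge5$, and put
\[
r=\max\{|T|,\,D^{4D}\},\qquad K=5r .
\]
All capacities are one. We use two gadgets, in which each agent has a \emph{target} object.
\begin{itemize}[itemsep=2pt]
\item A \emph{chain} of length $\ell$ consists of new objects $y_1,\dots,y_\ell$ and $\ell$ agents. The first agent has the list $y_1$, and the $i$-th agent has the list $y_{i-1}>y_i$ for $i\ge2$. The target of the $i$-th agent is $y_i$. The chain is \emph{complete} in a matching if all its agents hold their targets.
\item To \emph{connect} two or more objects to an object $v$, take any rooted tree that has these objects as leaves and $v$ as root, and in which every non-leaf node has two children. The other nodes are new objects. For each non-leaf node $u$ with children $u'$ and $u''$, create an agent, called a \emph{gate}, with the list $u'>u''>u$ and with target $u$.
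\end{itemize}

We start from objects $o$, $s$, $w$, $c_1,\dots,c_{m+K}$, $b_1,\dots,b_\nu$, and $v_t,d_t$ for $t\in T$. The instance $I$ is then built as follows.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Agent $a$ has the list $s>o$.
\item Create $r^2$ \emph{short chains} of length $D$, and connect their last objects to $s$. The agents created in this way are \emph{heavy}, and $g_A$ is the one with target $s$. Let $A$ be the set of new objects. For each $u\in A$, add $D$ \emph{rigid} agents with the list $o>u$.
\item Connect $c_1,\dots,c_{m+K}$ to $s$. Let $C$ be the set of nodes of this tree other than $s$, and let $g_C$ be its gate with target $s$. For each $u\in C$, add two \emph{fillers} with the list $o>u$.
\item Create $K$ \emph{long chains} of length $r$, and append $w$ to the lists of all their agents. For the $j$-th long chain, with last object $y$, add a \emph{reader} with the list $y>c_{m+j}$.
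\item For each occurrence $t$, say in clause $j$, add a \emph{clause agent} with the list $v_t>c_j$ and a \emph{literal agent} with the list $v_t>d_t$. For each of the two literals of each variable $k$, connect the objects $d_t$ of its occurrences to $b_k$. Connect $b_1,\dots,b_\nu$ to $w$. All agents of this step are \emph{formula agents}.
\item Give every agent who is not rigid a new \emph{private} object, placed at the end of her list.
\end{enumerate}
Every list has length at most four. We call the rigid agents and the fillers \emph{guards}; they are exactly the agents who rank $o$ first. Agents who are neither heavy nor guards are \emph{light}. In particular, $a$ is light.

Let $n_0$ be the number of non-rigid agents. There are $(D+1)r^2-1$ heavy agents, at most $3r$ formula agents, fewer than $6r$ gates and $24r$ fillers in step (c), and $5r(r+1)$ agents in step (d). Hence
\begin{equation}\label{eq:counts}
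|A|=(D+1)r^2-2,\qquad n_0\le(D+7)r^2,\qquad n=n_0+D|A|\le r^3 .
\end{equation}

\subsection{Efficient matchings}

Every efficient matching assigns all non-rigid agents, because they have private objects. It also assigns every object in $A\cup C\cup\{o,s\}$. Indeed, $o$ and $s$ are first choices, and each object in $A\cup C$ is the second choice of at least two guards, of whom at most one holds $o$.

\begin{lemma}\label{lem:suff}
A non-wasteful matching is efficient if $a$ does not hold $o$. It is also efficient if $g_C$ holds $s$ and no filler holds an object in $C$.
\end{lemma}

\begin{proof}
Order the objects as follows: first $o$, then the objects $v_t$, then each long chain from its first to its last object, then $A$, $C$ and the nodes of the trees of step (e), each in post-order, then $s$, and finally the private objects. Here the short chains are regarded as paths hanging from the leaves of their tree, and the trees of step (e) as one tree with root $w$. All lists follow this order, except that $a$ prefers $s$ to $o$. A cycle in the envy graph must therefore use the arc $o\to s$, so that $a$ holds $o$, and it must return to $o$ from an object held by a guard. Under the second hypothesis, the only objects that can be reached from $s$ are those in $C$, the objects $v_t$ and the objects of the long chains. None of these is held by a guard.
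\end{proof}

The next lemma describes the two ways in which $a$ can obtain $o$.

\begin{lemma}\label{lem:routes}
Let $M$ be an efficient matching in which $a$ holds $o$. Then one of the following holds.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Each $u\in A$ is held by the heavy agent with target $u$, and $\mu(M)=n_0$.
\item All long chains are complete, and $w$ is unassigned unless $\varphi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a$ prefers $s$, this object is held by $g_A$ or by $g_C$. No object that is reachable from $s$ in the envy graph is held by a guard, as this would close a cycle through $o\to s$.

Suppose that $g_A$ holds $s$. Let a heavy agent hold her target, let this target be reachable from $s$, and let $u$ be an object that she prefers to it. Then $u$ is assigned and reachable from $s$. Apart from her and the guards, only the agent with target $u$ lists $u$, so that agent holds it. By downward induction from $s$, this applies to all of $A$. No rigid agent is assigned, which gives (i).

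Suppose that $g_C$ holds $s$. The same induction shows that each $c_j$ with $j\le m$ is held by a clause agent, and each $c_{m+j}$ by its reader. The first choice of each reader is then held by the last agent of her chain, and continuing downward shows that all long chains are complete.

Assume in addition that $w$ is assigned. Its holder must be the gate with target $w$. By the same induction, each $b_k$ is held by the top gate of one of the two literals of variable $k$, and for all occurrences $t$ of that literal, $d_t$ is held by the literal agent of $t$. Make these $\nu$ literals false. If $c_j$ is held by the clause agent of $t$, then $v_t$ is held by the literal agent of $t$, who therefore does not hold $d_t$. So $t$ is an occurrence of a true literal, and every clause is satisfied.
\end{proof}

\subsection{The RSD probabilities}

From now on, $X=[x_{iu}]$ denotes the matrix $\XR$ of $I$. Two numbers that can be read off from $X$ drive the reduction:
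\[
\delta=x_{ao},\qquad \omega=1-\sum_{i\in N}x_{iw}.
\]
The following two lemmas are proved in Appendices~\ref{app:est} and~\ref{app:comp}.

\begin{lemma}\label{lem:est}
We have $p^-(I)=n_0$, \ $\lfloor\mu(X)\rfloor\ge n_0+(D-4)r^2$, and $\omega<\delta\le r^{-60r}$.
\end{lemma}

\begin{lemma}\label{lem:comp}
The matrix $X$ can be computed exactly in time polynomial in $n$.
\end{lemma}

\subsection{The optimal value}

\begin{proposition}\label{prop:no}
If $\varphi$ is unsatisfiable, then $z(X)=n_0$.
\end{proposition}

\begin{proof}
Suppose that $X$ has a decomposition into efficient matchings of size greater than $n_0$. By Lemma~\ref{lem:routes}, each of these matchings that assigns $a$ to $o$ leaves $w$ unassigned. Hence $\delta\le\omega$, which contradicts Lemma~\ref{lem:est}. So $z(X)\le n_0=p^-(I)$, and equality follows from~\eqref{eq:interval}.
\end{proof}

\begin{proposition}\label{prop:yes}
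If $\varphi$ is satisfiable, then $X$ has a decomposition into efficient matchings of size $\lfloor\mu(X)\rfloor$ or $\lceil\mu(X)\rceil$.
\end{proposition}

\begin{proof}
We construct one lottery for the light agents and another for the remaining agents, and then combine them.

A \emph{state} specifies a listed object for every light agent, except that for $a$ it only specifies whether she holds $s$. It is \emph{admissible} if no object is used twice, and if every object outside $C\cup\{o,s\}$ that a light agent prefers to her own is held by a light agent. Only light agents list these objects, so every outcome of SD induces an admissible state. Let $P$ be the distribution of this state under RSD.

\medskip\noindent\emph{Step 1: a state that encodes a satisfying assignment.}
Fix a satisfying assignment, and let $\pi$ be the following order of the formula agents. First come the literal agents of the true occurrences and the clause agents of the false ones; they take the objects $v_t$. Next come the other clause and literal agents; they fill $c_1,\dots,c_m$ and the objects $d_t$ of the false occurrences. Then come the gates of the false literals, followed by the gates that connect $b_1,\dots,b_\nu$ to $w$, each tree from the bottom up; all of them take their targets. The gates of the true literals come last.

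Continue $\pi$ with every long chain, in its natural order and followed by its reader, then with the gates of step (c) from the bottom up, and then with $a$. Let $S^*$ be the state that SD produces. In $S^*$, a formula agent holds $w$, the gate $g_C$ holds $s$, and light agents hold all of $C$.

\medskip\noindent\emph{Step 2: giving probability $\delta$ to $S^*$.}
Let \emph{block} $j$ consist of the agents of the $j$-th long chain and its reader. Let $Z$ be the set of admissible states that agree with $S^*$ on all agents outside the $K$ blocks. In these states $w$ is held by a formula agent, and different blocks have no other listed object in common. Hence, if we take the assignment of each block from a possibly different state in $Z$, we again obtain a state in $Z$.

Fix $j$, and suppose that the random order begins with the following agents: the formula agents in the order $\pi$; block $j$ in its natural order; both fillers of $c_{m+j'}$ for every $j'\ne j$; the gates of step (c) from the bottom up; and $a$. All leaves of the tree of step (c) are then taken before its gates choose, so these gates take their targets. The resulting state lies in $Z$ and agrees with $S^*$ on block $j$. We have prescribed at most $3r+(r+1)+(10r-2)+6r+1=20r$ positions, so this happens with probability at least $n^{-20r}\ge r^{-60r}\ge\delta$.

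Let $P_j$ be the measure, of total mass $P(Z)$, that the restriction of $P$ to $Z$ induces on the assignments of block $j$. We have just shown that removing mass $\delta$ from $P_j$ at the assignment given by $S^*$ leaves a non-negative measure $P_j'$. Define a random state $S$ as follows. Outside $Z$, it is distributed according to $P$. With probability $\delta$, it equals $S^*$, and we call this outcome \emph{marked}. With the remaining probability $P(Z)-\delta$, it is the state in $Z$ whose blocks are drawn independently from the normalized measures $P'_j$.

The state $S$ is always admissible, and each light agent has the same probabilities under $S$ as under $P$. Since RSD always assigns $s$, the probability that no light agent holds $s$ in $S$ equals $x_{g_As}$. This event is disjoint from the marked outcome.

\medskip\noindent\emph{Step 3: the heavy agents and the guards.}
Let $X'$ consist of the rows of $X$ for the heavy agents and the guards, with two changes. First, each filler's probability for her object in $C$ is moved to her private object. Second, an amount $\delta$ of the probability of $g_A$ is moved from her private object to $o$. The second change is possible, because $g_A$ receives her private object whenever she is last in the order, which has probability $1/n\ge\delta$.

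In $X'$, the columns of $A\cup\{o\}$ and the rows of the non-rigid agents sum to one, and no row or column sums to more than one. By Proposition~\ref{prop:round}, there is a random matching $M'$ with mean $X'$ whose size is always $\lfloor\mu(X')\rfloor$ or $\lceil\mu(X')\rceil$. It always assigns all objects in $A\cup\{o\}$, all heavy agents and all fillers.

\medskip\noindent\emph{Step 4: combining the two lotteries.}
In $M'$, agent $g_A$ holds $o$ with probability $\delta$, and she holds $s$ with probability $x_{g_As}$. We can therefore couple $S$ and $M'$ so that $g_A$ holds $o$ in $M'$ exactly when $S$ is marked, and holds $s$ in $M'$ exactly when no light agent holds $s$ in $S$. We obtain a matching $M$ from $S$ and $M'$ by three adjustments.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $S$ is marked, give $o$ to $a$, and give $g_A$ her private object. Otherwise, if $a$ does not hold $s$, give $a$ her private object.
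\item Give each $u\in C$ that is unassigned in $S$ to one of its two fillers who does not hold $o$, in place of her private object.
\item For each $u\in C$, exchange the roles of its two fillers with probability $\frac12$.
\end{enumerate}

The matching $M$ assigns all objects in $A\cup C\cup\{o,s\}$ and all non-rigid agents. Since $S$ is admissible, $M$ is non-wasteful. Agent $a$ holds $o$ only when $S$ is marked, in which case $g_C$ holds $s$ and no filler holds an object in $C$. By Lemma~\ref{lem:suff}, $M$ is efficient.

By construction, the light, heavy and rigid agents have the probabilities prescribed by $X$. The two fillers of an object $u$ together have the correct probability for $o$. They also have the correct probability for $u$, because $u$ is always assigned, both by RSD and by $M$. RSD treats these two agents symmetrically, and by (iii) so does $M$. Hence $M$ has mean $X$.

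Finally, both $\mu(M)-\mu(M')$ and $\mu(X)-\mu(X')$ equal the number of light agents. Thus $\mu(M)$ is always $\lfloor\mu(X)\rfloor$ or $\lceil\mu(X)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $D\ge5$ with $11/(D+7)\le\varepsilon$. By~\eqref{eq:counts} and Lemmas~\ref{lem:est} and~\ref{lem:comp}, we can compute $I$, $X$ and $p^-(I)=n_0$ in polynomial time, and
\[
\frac{\lfloor\mu(X)\rfloor}{p^-(I)}\ge1+\frac{D-4}{D+7}=2-\frac{11}{D+7}\ge 2-\varepsilon .
\]
Property (iii) follows from Propositions~\ref{prop:no} and~\ref{prop:yes}, together with~\eqref{eq:interval}.
\end{proof}

The reduction runs in time polynomial in $r$, so $D$ may grow with $\varphi$. Taking $D=\lfloor\log|T|/\log\log|T|\rfloor$ for large formulas gives $r\le|T|^4$. Hence Theorem~\ref{thm:main} even holds with $\varepsilon=O(\log\log n/\log n)$.

\section{Approximating a maximin decomposition}\label{sec:approx}

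\subsection{Approximating the optimal value}

By~\eqref{eq:interval}, the number $\frac12\lfloor\mu(\XR)\rfloor$ is within a factor $\frac12$ of $z(\XR)$. Likewise, the RSD algorithm is a polynomial-time implementation of $\XR$ whose output is always efficient and of size greater than $\frac12z(\XR)$. Neither guarantee can be improved.

\begin{theorem}\label{thm:approx}
Let $\varepsilon>0$. The following statements hold even if $\XR$ is given, all capacities are one, and all lists have length at most three.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Unless $\mathcal P=\NP$, no polynomial-time algorithm computes a number between $(\frac12+\varepsilon)z(\XR)$ and $z(\XR)$. In particular, none finds a $(\frac12+\varepsilon)$-approximate solution to MD-SD$(\XR)$.
\item Unless $\NP=\mathrm{co}\NP$, no polynomial-time implementation of $\XR$ always outputs an efficient matching of size at least $(\frac12+\varepsilon)z(\XR)$.
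\end{enumerate}
\end{theorem}

\begin{proof}
In the instance $I$ of Section~\ref{sec:complexity}, only gates and agents of long chains have lists of length four. There are at most $6r^2+7r\le7r^2$ such agents. Delete their private objects to obtain an instance $\hat I$.

For every order, SD has the same outcome in both instances, except that the holders of deleted objects become unassigned. Thus the RSD matrix $\hat X$ of $\hat I$ is a submatrix of $X$. By Proposition~\ref{prop:eff}, the efficient matchings of the two instances correspond one to one. So do the efficient decompositions of $X$ and $\hat X$, because the deleted entry in a row is one minus the sum of the other entries. Corresponding matchings differ in size by at most $7r^2$, and hence $z(X)-7r^2\le z(\hat X)\le z(X)$.

If $\varphi$ is unsatisfiable, it follows that $z(\hat X)\le n_0$. If $\varphi$ is satisfiable, then
\[
z(\hat X)\ge n_0+(D-11)r^2\ge\Bigl(2-\frac{18}{D+7}\Bigr)n_0
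\]
for $D\ge11$. Choose $D$ so large that in this case $(\frac12+\varepsilon)z(\hat X)>n_0$.

An algorithm as in (i) then returns a number greater than $n_0$ if and only if $\varphi$ is satisfiable. For (ii), the output distribution of the implementation is an efficient decomposition of $\hat X$. If $\varphi$ is unsatisfiable, some run therefore outputs a matching of size at most $n_0$. If $\varphi$ is satisfiable, no run does. Such a run is a polynomial-size certificate of unsatisfiability, which implies $\NP=\mathrm{co}\NP$.
\end{proof}

\subsection{Approximating the probabilities}

Our reduction relies on very small probabilities. This is unavoidable, as a standard martingale argument shows; \citet{DF91} used the same method for randomized greedy matching.

\begin{proposition}\label{prop:conc}
Consider any instance with $\mu=\mu(\XR)>0$, and let $0<\eta<1$. The RSD algorithm outputs a matching of size at most $\mu-2\sqrt{\mu\ln(1/\eta)}$ with probability at most $\eta$. Redrawing in that case changes each assignment probability by at most $\eta$.
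\end{proposition}

\begin{proof}
Compare two runs of SD on the same order, one of which has one extra unit of capacity. After each agent, either the two runs have assigned equally many agents and still differ by one unit of remaining capacity, or their remaining capacities coincide and the first run has assigned one agent more. So deleting a unit of capacity lowers the final size by zero or one. The same holds for deleting an agent, since she either takes nothing or is assigned and removes one unit.

We can run RSD by repeatedly selecting a uniformly random agent among the remaining agents who still have an available object. This takes at most $p^+\le2\mu$ steps. Each step assigns one agent, and deletes one agent and one unit of capacity. The conditional expectation of the final size is thus a martingale with increments in $[-1,1]$. By Azuma's inequality, the size is at most $\mu-\lambda$ with probability at most $\exp(-\lambda^2/(4\mu))$. Finally, conditioning on an event of probability at least $1-\eta$ changes any probability by at most $\eta$.
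\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that MD-SD$(\XR)$ is $\NP$-hard across the whole interval in which its optimal value can lie, and that its approximation threshold is $\frac12$. Under standard complexity assumptions, a decision maker who insists on the exact RSD probabilities, on ex-post efficiency and on polynomial running time cannot obtain a better constant-factor guarantee than that of the RSD algorithm. If an exponentially small error in the probabilities is acceptable, then Proposition~\ref{prop:conc} gives almost the expected size in large markets.

Three questions remain open. First, our results do not cover lists of length two. Second, Theorem~\ref{thm:approx}(ii) concerns worst-case running time, and we do not know what an implementation can achieve in expected polynomial time. Third, we have kept the mechanism fixed. We do not know whether another strategy-proof and ex-post efficient mechanism can, in large markets, guarantee a fraction of the maximum matching size that is bounded away from one half.

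\appendix

\section{Proof of Lemma~\ref{lem:est}}\label{app:est}

All probabilities refer to the uniformly random order. Recall that $D\ge5$ and $r\ge D^{4D}\ge5^{20}$.

\medskip\noindent\emph{The expected size.}
Each $u\in A$ is listed by $D$ rigid agents and two heavy agents. If the first two of these $D+2$ agents are rigid, then one of them takes $u$, since at most one takes $o$. This has probability at least $1-4/D$. All non-rigid agents are always assigned, and $|A|\ge Dr^2$. Hence $\mu(X)\ge n_0+(D-4)r^2$, and the right-hand side is an integer.

\medskip\noindent\emph{A lower bound on $\delta$.}
Arrange the $L=(D+1)r^2$ agents consisting of $a$ and the heavy agents in a rooted tree. The root is $a$, with $g_A$ as its only child. The children of a heavy agent are the agents whose targets she prefers to her own target. Let $E$ be the event that these $L$ agents precede all guards, and that each of them comes after her children.

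Under $E$, every heavy agent other than $g_A$ takes her target, and $g_A$ takes $s$ unless $g_C$ has already done so. Agent $a$ then finds $s$ taken and $o$ available. No rigid agent is assigned in the resulting matching, which shows that $p^-(I)=n_0$.

There are at most $D|A|+24r\le(D+1)L$ guards. The $L$ agents therefore precede all guards with probability at least
\[
\binom{(D+2)L}{L}^{-1}\ge\bigl(3(D+2)\bigr)^{-L}\ge D^{-2L}.
\]
Their relative order is independent of this event. By the hook-length formula for trees \citep[Section~5.1.4]{Knuth98}, the probability that every agent comes after her children is the reciprocal of the product of all subtree sizes. Each of the $r^2$ short chains contributes $D!$ to this product. Each of the other $r^2$ agents contributes at most $n\le r^3$. Since $D^{2(D+1)}D!\le D^{4D}\le r$, we obtain
\[
\delta\ge\Pr[E]\ge\bigl(D^{2(D+1)}\,D!\,r^3\bigr)^{-r^2}\ge r^{-4r^2}.
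\]

\medskip\noindent\emph{An upper bound on $\omega$.}
A long chain can only be complete if its $r$ agents choose in their natural order. The chains have disjoint sets of agents, so all $K$ of them are complete with probability at most
\begin{equation}\label{eq:complete}
(r!)^{-K}\le(r/3)^{-5r^2}<r^{-4r^2},
\end{equation}
where we use $r>3^5$. If $w$ is unassigned, then every agent of a long chain holds an object of that chain. The first agent must then hold $y_1$, the second $y_2$, and so on, so all long chains are complete. Hence $\omega<r^{-4r^2}\le\delta$.

\medskip\noindent\emph{An upper bound on $\delta$.}
We apply Lemma~\ref{lem:routes}. In case (i), no rigid agent holds $o$. For each $u\in A$, the agent with target $u$ must then precede the $D$ rigid agents who list $u$. These events concern disjoint sets of agents, so they occur together with probability $(D+1)^{-|A|}\le2^{-5r^2}$. Case (ii) is bounded by~\eqref{eq:complete}. Therefore
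\[
\delta\le2^{-5r^2}+r^{-4r^2}\le2^{-r^2}\le r^{-60r},
\]
where the last inequality holds because $r\ge60\log_2r$. \qed

\section{Proof of Lemma~\ref{lem:comp}}\label{app:comp}

The \emph{acceptability graph} of an instance joins each agent to the objects on her list. We first prove a general statement. The counting identity in its proof comes from the theory of order polynomials \citep[Chapter~3]{Stanley12}.

\begin{lemma}\label{lem:forest}
If all capacities are one and the acceptability graph becomes a forest after the deletion of one object, then $\XR$ can be computed exactly in polynomial time.
\end{lemma}

\begin{proof}
Number the agents $1,\dots,n$, and fix an agent $i_0$ and an object $u_0$. For a positive integer $h$, a vector $\theta\in\{1,\dots,h\}^n$ of arrival times defines an order, in which the agents are sorted lexicographically by $(\theta_i,i)$. Let $F(h)$ be the number of vectors $\theta$ for which SD assigns $i_0$ to $u_0$.

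An order $\sigma$ arises from $\theta$ if and only if the times increase weakly along $\sigma$, and strictly at every descent of $\sigma$. If $\sigma$ has $d$ descents, it thus arises from exactly $\binom{h+n-1-d}{n}$ vectors. As $d\le n-1$, this is a polynomial in $h$ for all $h\ge1$, of degree $n$ and with leading coefficient $1/n!$. So $F$ is a polynomial of degree at most $n$, and its coefficient of $h^n$ is the entry $(i_0,u_0)$ of $\XR$. By interpolation, it suffices to compute $F(1),\dots,F(n+1)$.

Label each agent $i$ with a pair $(\theta_i,M_i)$, where $M_i$ is an object on her list or ``unassigned''. Label each object either ``free'' or with a pair consisting of a time and an agent who lists it. Call a labelling \emph{valid} if, for every agent $i$ and every object $u$ on her list,
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $M_i=u$ if and only if the label of $u$ names $i$, and in that case this label is $(\theta_i,i)$;
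\item if $i$ prefers $u$ to $M_i$, then the label of $u$ is a pair that is lexicographically smaller than $(\theta_i,i)$.
\end{enumerate}
These conditions say that the labels describe a matching in which each agent holds the best object not held by an earlier agent. By induction along the order, each $\theta$ extends to exactly one valid labelling, namely the one given by SD. Hence $F(h)$ is the number of valid labellings with $M_{i_0}=u_0$.

Every vertex has polynomially many labels, and every condition involves the two ends of one edge. After enumerating the label of the exceptional object, we can count the valid labellings by dynamic programming on the remaining forest.
\end{proof}

We return to the instance $I$. Suppose that a set $O'$ of objects meets every list in a possibly empty initial segment. By induction along the order, deleting all objects outside $O'$ does not change who takes the objects in $O'$ under SD. We apply this observation twice.

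First, let $O'$ consist of $o$, $s$, $A$, $C$, the objects $v_t$ and the objects of the long chains. It meets every list in an initial segment. After the further deletion of $o$, the acceptability graph is a forest. Indeed, the trees of steps (b) and (c) meet only in $s$, each chain is a path attached to one leaf, and each $v_t$ and its two agents form a path attached to one clause object. Agent $a$ and the guards are pendant vertices, and the gates of step (e) are isolated.

Second, let $O'$ consist of the objects $v_t$, all nodes of the trees of step (e), including $w$, and the objects of the long chains. This set also meets every list in an initial segment. After the further deletion of $w$, the graph is again a forest. Indeed, each long chain and its reader form a separate path, the trees of step (e) meet only in the objects $b_k$, and each $v_t$ and its two agents form a path attached to $d_t$. All other agents are isolated.

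Lemma~\ref{lem:forest} now gives the columns of $X$ for all objects that are not private. The remaining entries follow, because the row of every non-rigid agent sums to one. \qed

\end{document}
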